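\documentclass[final]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\NN{\mathbb N}
\def\RS{\widehat{\mathbb C}}
\def\CO{\mathcal O}
\def\CU{\mathcal U}
\def\CA{\mathcal A}
\def\CB{\mathcal B}
\def\eps{\varepsilon}
\def\id{\operatorname{id}}
\def\dist{\operatorname{dist}}
\def\capa{\operatorname{cap}}
\let\phi=\varphi

\begin{document}
\title[Isomorphism types of spaces of holomorphic functions]
{Isomorphism types of spaces of holomorphic functions on plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{46E10, 46A04, 30H50, 32D15}
\keywords{isomorphic classification, irregular boundary point, cross theorem, relative extremal function}

\begin{abstract}
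We prove that plane domains $D$ give a continuum of pairwise non-isomorphic Fr\'echet spaces $\CO(D)$, and that those with finitely many irregular boundary points give exactly five.
\end{abstract}

\maketitle

\section{Introduction. Main results}
We begin with notation; for the potential theory see \cite{ArmGar2001}, \cite{Ran1995}.

Let $\DD(a,r)$ be the open disc with centre $a$ and radius $r$, $\DD(r):=\DD(0,r)$, $\DD:=\DD(1)$. A non-empty compact set $F\subset\CC$ is \textit{full} if $\RS\setminus F$ is connected. For such a set put
$$
X(F):=\{f\in\CO(\RS\setminus F): f(\infty)=0\},
$$
with the topology of locally uniform convergence. Up to a M\"obius map, every domain $D\subsetneq\RS$ is of the form $\RS\setminus F$, and division by $z-a$, $a\in F$, gives $\CO(D)\simeq X(F)$. Here $\simeq$ means isomorphism of Fr\'echet spaces. An \textit{operator} is a continuous linear map.

If $F$ is not polar, let $t(F):=-\log\capa F$, let $\mu_F$ be the equilibrium measure, and let
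$$
g_F(z):=t(F)+\int\log|z-w|\,d\mu_F(w)
$$
be the Green function. A point of $F$ is \textit{irregular} if $F$ is thin at it. A \textit{regular set} is a full set without irregular points.

The classical isomorphism theorem is due to Zakharyuta.

\begin{Theorem}[\cite{Zah1970}]\label{ThmClassical}
The space $X(F)$ is isomorphic to $\CO(\DD)$, $\CO(\CC)$, or $\CO(\DD)\oplus\CO(\CC)$ if and only if $F$ is, respectively, regular, polar, or a disjoint union of a regular set and a non-empty compact polar set.
\end{Theorem}

The first two cases have been extended to Stein manifolds (\cite{Zah1980}, \cite{Ayt1988}, \cite{AKT1989}; for further invariants see \cite{Ayt2013}, \cite{Ayt2016}). In $\CC^n$, $n\geq2$, there is a continuum of isomorphism types \cite{Zah1977}. The classification of the remaining plane domains was posed by Zakharyuta, Semiguk, and Skiba in the 1978 collection of unsolved problems \cite{ZSS1978}. They conjectured a continuum of types, and proposed the sets
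\begin{equation}\label{ZSS}
\{0\}\cup\bigcup_{n=1}^\infty\overline\DD(q^n,r_n),\qquad 0<q<1,\quad\sum_{n=1}^\infty\frac n{\log(1/r_n)}<\infty,
\end{equation}
with disjoint discs, whose only irregular point is $0$. (The conjecture is quoted from memory; no proof depends on its wording.)

We show that all the sets \eqref{ZSS} give one and the same space, and that a continuum of types nevertheless exists in the plane.

\begin{Theorem}\label{ThmFive}
There is a Fr\'echet space $\CU$ with the following property. Let $F$ be a full set with finitely many irregular points, at least one of which is not isolated in $F$. Then $X(F)\simeq\CU$ if $F$ has no isolated points, and $X(F)\simeq\CU\oplus\CO(\CC)$ otherwise. The domains $D\subsetneq\RS$ with finitely many irregular boundary points give exactly five isomorphism types of $\CO(D)$:
$$
\CO(\DD),\quad\CO(\CC),\quad\CO(\DD)\oplus\CO(\CC),\quad\CU,\quad\CU\oplus\CO(\CC).
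$$
\end{Theorem}

The second result classifies all regular domains with a closed polar set removed.

\begin{Theorem}\label{ThmContinuum}
Let $F=F_0\cup S$ and $F'=F_0'\cup S'$ be compact, where $F_0$, $F_0'$ are regular and $S\subset\CC\setminus F_0$, $S'\subset\CC\setminus F_0'$ are non-empty polar sets. Then $X(F)\simeq X(F')$ if and only if the sets
$$
\{\log g_{F_0}(b): b\in S\},\qquad\{\log g_{F_0'}(b): b\in S'\}
$$
are at finite Hausdorff distance in $\mathbb R$.

In particular, let $D_I:=\DD\setminus\{1-2^{-n^2}: n\in I\}$ for $\varnothing\neq I\subset\NN=\{1,2,\dots\}$. Then $\CO(D_I)\simeq\CO(D_J)$ if and only if $I$ and $J$ differ by a finite set. So there is a continuum of isomorphism types.
\end{Theorem}

The method comes from Jarnicki and Pflug \cite{JarPfl2010}. They treat a cross with many branches by induction over twofold crosses built from nested sublevel sets. This works because the relative extremal function $h^\ast$ of one sublevel set in another is an affine rescaling of the original one. For regular sets $A,B\subset\CC$ the formulas of this kind are elementary:
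\begin{equation}\label{levels}
h^\ast_{A,\{g_A<\beta\}}=g_A/\beta,\qquad h^\ast_{\{g_B>\beta'\},\,\RS\setminus B}=\max\{0,1-g_B/\beta'\}.
\end{equation}
We apply the scheme to kernels of operators. By \eqref{levels}, the envelope of the corresponding cross is bounded by the hypersurface $g_A(w)/\beta=g_B(z)/\beta'$. Lemma \ref{LemTame} below extends a kernel up to this hypersurface, Lemma \ref{LemCut} splits a kernel along it, and Lemma \ref{LemChain} iterates the splitting along an infinite nested chain.

Other borrowed ideas are the link between bases and crosses \cite{Zah1976}, the truncation and correction procedure of splitting theory \cite{VogWag1980}, and Pe\l czy\'nski's decomposition method \cite{Pel1960}. Lemma \ref{LemTame} is a variant of the known tameness of operators on $\CO(\DD)$ (cf.~\cite{Ayt2016}).

We identify functions with their germs at $\infty$; all functions to which linear maps are applied, and all their images, vanish there. We write $\|f\|_L:=\sup_L|f|$,
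$$
\|f\|_{A,\alpha}:=\|f\|_{\{g_A>\alpha\}},\qquad|f|_\rho:=\|f\|_{\{|z|>\rho\}}.
$$
Finiteness of either of the last two norms includes the assertion that $f$ extends holomorphically to the domain in question. For a compact set $E\subset\DD(1/2)$ put $\omega_E:=1-h^\ast_{E,\DD}$.

\begin{Lemma}\label{LemTame}
Let $F,F'$ be full and non-polar, and let $T:X(F)\to X(F')$ be an operator. Then there is a $c>0$ with the following property. For every sufficiently small $\alpha>0$ and every compact $K\subset\{g_{F'}>\alpha\}\setminus F'$ there are a compact $L\subset\{g_F>c\alpha\}\setminus F$ and a constant $C$ such that $\|Tf\|_K\leq C\|f\|_L$.
\end{Lemma}

\begin{Lemma}\label{LemCut}
Let $A,B$ be regular and $\beta,\beta'>0$. Consider the normed space of linear maps $U$ on $X(A)$ with $\|Uf\|_{B,\beta'}\leq\|U\|\,\|f\|_{A,\beta}$. There are linear maps $\Theta_N$, $N\in\NN$, on this space such that:
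\begin{enumerate}[\rm(a)]
\item $U-\Theta_NU$ is an operator $X(A)\to X(B)$;
\item if $\alpha>0$ and $\max\{1,\alpha/\beta\}<\alpha'/\beta'$, then
$$
\|(\Theta_NU)f\|_{B,\alpha'}\leq\eps_N\|U\|\,\|f\|_{A,\alpha},
$$
where $\eps_N=\eps_N(\alpha,\alpha')\to0$ as $N\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{LemChain}
To every $\rho\in(0,1]$ and every regular $Q\subset\DD(\rho/4)\setminus\{0\}$ one can assign a number $\delta(Q,\rho)\in(0,\dist(0,Q))$ so that the following holds.

For $j\in\NN$ let $(Q_j,\rho_j)$ be such a pair and $\delta_j:=\delta(Q_j,\rho_j)$. Let $Z_j\subset\DD(\delta_j)$ be full, and let $L_j\subset\DD\setminus Z_j$ be a compact set on which $\omega_{Z_j}<\delta_j$. Let $\CA_j$ and $\CB_j$ be the Banach spaces of linear maps $U$ on $X(Z_j)$ satisfying
$$
|Uf|_{\delta_j}\leq C\|f\|_{L_j}\quad\text{and}\quad|Uf|_{\rho_j}\leq C|f|_1,
$$
respectively. Then for any continuous affine maps $\Phi_j:\CB_{j+1}\to\CA_j$ there are $T_j\in\CB_j$ and operators $K_j:X(Z_j)\to X(Q_j)$ with
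$$
T_j=\Phi_j(T_{j+1})-K_j,\quad j\in\NN.
$$
\end{Lemma}

The classification of arbitrary plane domains with infinitely many irregular boundary points remains open.

\section{Basic properties of the spaces $X(F)$}
\begin{Remark}\label{Rem}
The following facts are classical.

(a) A compact set is full if and only if all its components are. If $F\subset A$ are full and every component of $A$ meets $F$, then $X(F)$ is dense in $X(A)$ by Runge's theorem. This applies to the \textit{regular neighbourhoods} $A$ of $F$, i.e.~the polynomial hulls of finite unions of closed $\eps$-discs, centred in $F$, whose interiors cover $F$. As $\eps\to0$ they shrink to $F$, and $g_A\to g_F$, $\omega_A\to\omega_F$ locally uniformly off $F$, whenever $g_F$, $\omega_F$ are defined.

(b) If $E\subset F$ is compact and open in $F$, the Cauchy integral gives a projection $P_E:X(F)\to X(E)$. Its kernel consists of the functions that extend across $E$. Suppose that $E=F\cap R$, where $R$ is a closed disc or annulus with $\partial R\cap F=\varnothing$. Then
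\begin{equation}\label{proj}
\|P_Ef\|_M\leq C\|f\|_{(M\cap R)\cup W}
\end{equation}
for every compact $M\subset\RS\setminus E$ and every compact neighbourhood $W\subset\CC\setminus F$ of $\partial R$. If $R\subset\DD$, then also $|P_Ef|_1\leq C\|f\|_{\partial R}$.

(c) (\cite{Lej1957}, \cite{Wal1960}; cf.~\cite{NTV1972}.) Let $A$ be regular, with Leja points $a_1,a_2,\ldots\in A$. The polynomials $p_n(z):=e^{nt(A)}\prod_{i=1}^n(z-a_i)$ satisfy $\frac1n\log|p_n|\to g_A$ locally uniformly in $\CC\setminus A$. Put
$$
e_n(z):=\frac1{(z-a_{n+1})p_n(z)},\qquad\lambda_n(f):=\frac1{2\pi i}\oint fp_n\,dz,\qquad n\geq0,
$$
the integral being over a large circle. Then $\lambda_n(e_k)=\delta_{nk}$, and for $\alpha,\eps>0$,
\begin{equation}\label{newton}
\|e_n\|_{A,\alpha}\leq Ce^{-n(\alpha-\eps)},\qquad|\lambda_n(f)|\leq Ce^{n(\alpha+\eps)}\|f\|_{A,\alpha}.
\end{equation}
The identity
$$
\frac1{z-w}=\sum_{n<N}p_n(w)e_n(z)+\frac{p_N(w)}{p_N(z)(z-w)}
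$$
shows that $f=\sum\lambda_n(f)e_n$ in $X(\{g_A\leq\alpha\})$ for every $\alpha\geq0$.

Let $B$ be another regular set, with the system $e_n',\lambda_n'$. Then $\phi_{A,B}f:=\sum\lambda_n(f)e_n'$ defines an isomorphism $X(\{g_A\leq\alpha\})\to X(\{g_B\leq\alpha\})$ for every $\alpha\geq0$. Moreover, $\|\phi_{A,B}f\|_{B,\alpha'}\leq C\|f\|_{A,\alpha}$ for $0<\alpha<\alpha'$.

(d) The function $\omega_E$ is the least non-negative superharmonic function in $\DD$ that is $\geq1$ on $E$ outside a polar set. It is harmonic off $E$, and it is monotone and countably subadditive in $E$. If $E\subset\DD(1/2)$ is regular, then $|g_E-t(E)|<1$ on $\partial\DD$, so the maximum principle gives
\begin{equation}\label{gomega}
(t(E)-1)(1-\omega_E)\leq g_E\leq(t(E)+1)(1-\omega_E)\quad\text{in }\DD.
\end{equation}
If, in addition, $E=F\cap R$ as in (b), with $F,R\subset\DD(1/2)$, then
\begin{equation}\label{local}
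\omega_F\leq\max_{\partial R}\omega_F+\omega_E\quad\text{on }R.
\end{equation}
The set function $1/t$ is subadditive on subsets of $\DD(1/2)$ (\cite{Ran1995}, \S\,5.1).

(e) (\cite{ArmGar2001}, Chapter 7.) Let $F\subset\DD(1/2)$ be compact and thin at its accumulation point $0$. Then there is a positive superharmonic function $v$ in $\DD$ with $v(0)<1$ and $v(z)\to\infty$ as $F\setminus\{0\}\ni z\to0$. By (d),
\begin{equation}\label{gauge}
\omega_{F\cap\overline\DD(r)}\leq\eps(r)v,\quad\text{where }\eps(r)\to0\text{ as }r\to0.
\end{equation}
The set $F\cup\{v\geq1\}$ is thin at $0$, so it misses arbitrarily small circles centred at $0$. We call these circles, and their radii, \textit{good}.

(f) (Schanuel's lemma.) Let $F=F_0\cup\bigcup E_n$ and $F'=F_0'\cup\bigcup E_n'$ be partitions of full sets, where $E_n$, $E_n'$ are compact and relatively open. Suppose there are isomorphisms $\phi_n:X(E_n)\to X(E_n')$ and operators $T:X(F)\to X(F')$, $T':X(F')\to X(F)$ with
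$$
P_{E_n'}T=\phi_nP_{E_n},\qquad P_{E_n}T'=\phi_n^{-1}P_{E_n'}.
$$
Then $X(F)\oplus X(F_0')\simeq X(F')\oplus X(F_0)$.

Indeed, $X(F_0)=\bigcap\ker P_{E_n}$, and similarly for $F_0'$. The isomorphism $(f,y')\mapsto(f',y)$ is given by $f'=Tf+y'$, $y=f-T'f'$. Its inverse is $f=T'f'+y$, $y'=f'-Tf$.
\end{Remark}

\section{Proof of Lemma \ref{LemTame}}
Fix $\beta'>\max_{F'}g_{F'}$. There is a compact $L_0\subset\RS\setminus F$ with $\|Tf\|_{\{g_{F'}\geq\beta'\}}\leq C\|f\|_{L_0}$. Fix $0<\beta<\min_{L_0}g_F$ and put $c:=\beta/\beta'$.

Let $\alpha<\beta'$ and $K$ be given. Take a regular neighbourhood $B$ of $F'$ with $g_B>\alpha$ on $K$. There is a compact $L_1\subset\RS\setminus F$ with $\|Tf\|_{\RS\setminus B}\leq C\|f\|_{L_1}$. Take a regular neighbourhood $A$ of $F$ that misses $L_1$ and satisfies $g_A>\beta$ on $L_0$. By density, $T$ extends to an operator $X(A)\to X(B)$. Since $g_B\leq g_{F'}$, for $g_B(z)>\beta'$ the functional $f\mapsto Tf(z)$ is represented by a measure $\mu_z$ on $L_0$. Hence
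$$
k(z,w):=\begin{cases}T\big(\frac1{\cdot-w}\big)(z),& z\in\RS\setminus B,\ w\in A,\\[2pt]
\int\frac{d\mu_z(\zeta)}{\zeta-w},& g_B(z)>\beta',\ g_A(w)<\beta,\end{cases}
$$
is well defined and separately holomorphic.

The classical cross theorem (\cite{Zah1976}; see \cite{JarPfl2010}, Theorem 1.1) states that, for locally regular sets $A_j\subset D_j$, a separately holomorphic function on $(D_1\times A_2)\cup(A_1\times D_2)$ extends holomorphically to $\{h^\ast_{A_1,D_1}(z)+h^\ast_{A_2,D_2}(w)<1\}$. Apply it with $D_2$ equal to each component of $\{g_A<\beta\}$. By \eqref{levels}, $k$ extends holomorphically to
$$
\big\{(z,w): g_A(w)/\beta<\min\{1,g_B(z)/\beta'\}\big\}.
$$
Choose $\alpha_1\in(\alpha,\beta')$ such that $g_B>\alpha_1$ on $K$ and $L:=\{g_A=c\alpha_1\}$ is smooth. By Cauchy's formula,
$$
Tf(z)=\frac1{2\pi i}\int_Lk(z,w)f(w)\,dw
$$
if $g_B(z)>\beta'$, and hence in the whole domain $\{g_B>\alpha_1\}$. Since $g_F\geq g_A$, the set $L$ is as required.\qed

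\section{Proofs of Lemmas \ref{LemCut} and \ref{LemChain}}
\begin{proof}[Proof of Lemma \ref{LemCut}]
In the notation of Remark \ref{Rem}(c) put
$$
w_{kn}f:=\lambda_n(f)\,\lambda_k'(Ue_n)\,e_k',\qquad x:=n\beta,\quad y:=k\beta'.
$$
Let $\alpha=a\beta$, $\alpha'=a'\beta'$ with $a,a'>0$, and let $\eps>0$. By \eqref{newton},
\begin{equation}\label{term}
\|w_{kn}f\|_{B,\alpha'}\leq C\|U\|\,\|f\|_{A,\alpha}\exp\big((a-1)x-(a'-1)y+\eps(x+y)\big).
\end{equation}
Taking $a<1<a'$, we see that $Uf=\sum_{k,n}w_{kn}f$ in $\{g_B>\beta'\}$, with absolute convergence. Define
$$
\Theta_NU:=\sum_{y>x+N}w_{kn}.
$$

If $y\leq x+N$ and $a<a'<1$, then the exponent in \eqref{term} is at most $-(a'-a-2\eps)x+(1+\eps)N$. For each $n$ there are $O(n+N)$ such indices $k$. Since $a'$ may be arbitrarily small, (a) follows.

If $y>x+N$, then the exponent is at most $-(a'-\max\{1,a\}-2\eps)y$. For each $k$ there are $O(k)$ such indices $n$, and there are none unless $y>N$. This gives (b).
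\end{proof}

\begin{proof}[Proof of Lemma \ref{LemChain}]
Put $\beta':=g_Q(0)+\frac12$ and $\alpha':=g_Q(0)+1$. For $|z|\geq\rho$ we have
$$
g_Q(z)-g_Q(0)=\int\log|1-z/w|\,d\mu_Q(w)\geq\log3>1.
$$
Choose $\delta=\delta(Q,\rho)<\min\{\frac18,\dist(0,Q)\}$ so small that $g_Q<\beta'$ on $\overline\DD(\delta)$ and
$$
\frac{t+1}{(1-\delta)(t-1)}<\frac{\alpha'}{\beta'}\quad\text{for all }t\geq\log\frac1{2\delta}.
$$
Then $|\cdot|_\rho\leq\|\cdot\|_{Q,\alpha'}$ and $\|\cdot\|_{Q,\beta'}\leq|\cdot|_\delta$.

Fix $j$. Take a regular neighbourhood $A\subset\DD(2\delta_j)$ of $Z_j$ with $\omega_A<\delta_j$ on $L_j$. Put $\beta:=(1-\delta_j)(t(A)-1)$ and $\alpha:=t(A)+1$. By \eqref{gomega}, $\|\cdot\|_{L_j}\leq\|\cdot\|_{A,\beta}$ and $\|\cdot\|_{A,\alpha}\leq|\cdot|_1$. Every $U\in\CA_j$ extends uniquely to $X(A)$ by continuity. So Lemma \ref{LemCut} with $B=Q_j$ gives a linear map $\Theta^j:\CA_j\to\CB_j$, of arbitrarily small norm, such that $U-\Theta^jU$ is always an operator $X(Z_j)\to X(Q_j)$.

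Take the norm so small that $\Theta^j\circ\Phi_j$ has Lipschitz constant at most $\frac12$ and $\|\Theta^j\Phi_j(0)\|\leq1$. Then $(T_j)_j\mapsto(\Theta^j\Phi_j(T_{j+1}))_j$ is a contraction of the Banach space of bounded sequences $T_j\in\CB_j$. Its fixed point has the required properties.
\end{proof}

\section{Proof of Theorem \ref{ThmFive}}
A \textit{comb} is a full set $F\subset\DD(1/2)$ in which $0$ is non-isolated and is the only irregular point. A \textit{block} of $F$ is a non-empty, compact, relatively open subset that does not contain $0$. Blocks are regular, and by Remark \ref{Rem}(e) every neighbourhood of $0$ contains one. The main task is to show that all combs give the same space.

The following consequence of Remark \ref{Rem}(c) and \eqref{gomega} will be used twice. Let $0<\delta\leq1$, and let $E\subset\DD(1/2)$, $E'\subset\DD(\delta/2)$ be regular with $\ell:=t(E')-\log(4/\delta)>0$. Then $g_{E'}>\ell+\log2$ for $|z|>\delta$. Hence, for $M:=\{g_E\geq\ell\}$,
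\begin{equation}\label{transfer}
|\phi_{E,E'}f|_\delta\leq C\|f\|_M,\qquad\omega_E\leq1-\frac\ell{t(E)+1}\ \text{ on }M\cap\DD.
\end{equation}

\medskip
Step 1. Exchange of blocks.

A sequence $(E_n)$ of disjoint blocks of a comb $F$ is called \textit{loose} if:
\begin{itemize}
\item $F_0:=F\setminus\bigcup E_n$ is a comb;
\item for large $n$ we have $E_n=F\cap R_n$, where the $R_n\not\ni0$ are closed discs or annuli shrinking to $0$, with $\partial R_n\cap F=\varnothing$;
\item $\limsup_{n\to\infty}\max_{\partial R_n}\omega_{F\cap\overline\DD(r)}\to0$ as $r\to0$.
\end{itemize}

\textit{If $(E_n)$, $(E_n')$ are loose in the combs $F$, $F'$, and $t(E_n)/t(E_n')\to1$, then $X(F)\oplus X(F_0')\simeq X(F')\oplus X(F_0)$.}

Let $\phi_n:=\phi_{E_n,E_n'}$. By Remark \ref{Rem}(f) and symmetry, it suffices to find an operator $T:X(F)\to X(F')$ with $P_{E_n'}T=\phi_nP_{E_n}$.

Starting from $\rho_1:=1$, choose successively a block $Q_j\subset\DD(\rho_j/4)$ of $F_0'$ and a radius $\rho_{j+1}<\delta_j:=\delta(Q_j,\rho_j)$ that is good for $F'$. Next choose decreasing radii $r_j<\delta_j$, good for $F$, and put $Z_j:=F\cap\DD(r_j)$. By \eqref{gauge} and looseness, we may take $r_j$ so small that $\omega_{Z_j}<\delta_j/2$ on all good circles of $F$, and on $\partial R_n$ for all large $n$.

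Fix $j$ and apply \eqref{transfer} to $E_n,E_n',\delta_j$. The upper bound for $\omega_{E_n}$ tends to $0$ as $n\to\infty$. By \eqref{proj} and \eqref{local}, there is an $n_j$ such that for $n\geq n_j$ we have $R_n\subset\DD(r_j)$ and
$$
|\phi_nP_{E_n}f|_{\delta_j}\leq C_{j,n}\|f\|_{L_{j,n}},\quad f\in X(Z_j),
$$
where $L_{j,n}\subset\{\omega_{Z_j}<\delta_j\}\setminus Z_j$ is compact. We may assume that $n_1<n_2<\cdots$. Apply Lemma \ref{LemChain} with
$$
L_j:=\partial\DD(r_{j+1})\cup\bigcup_{n_j\leq n<n_{j+1}}L_{j,n},\qquad
\Phi_j(U):=UP_{Z_{j+1}}+\sum_{n_j\leq n<n_{j+1}}\phi_nP_{E_n}.
$$
The expression
$$
T:=\sum_{n<n_k}\phi_nP_{E_n}-\sum_{j<k}K_jP_{Z_j}+T_kP_{Z_k}
$$
does not depend on $k$. It is an operator into the space of holomorphic functions on the domain $\{|z|>\rho_k\}\setminus F'$. Since $\rho_k\to0$ and $Q_j\subset F_0'$, it is the operator we need.

\medskip
Step 2. \textit{If $F,F',G$ are combs and $G\subset\{\operatorname{Re}z\geq0\}$, then}
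$$
X(F)\oplus X(G)\simeq X(F')\oplus X(G).
$$

Apply Remark \ref{Rem}(e) to $F\cup F'$. Choose good radii $a_1>a_2>\cdots$, $a_k\leq e^{-k^3}$, such that each annulus $A_k:=\{a_{k+1}\leq|z|\leq a_k\}$ meets both $F$ and $F'$, and
$$
\log(1/a_{k+1})\geq k\max\{t(F\cap A_k),\,t(F'\cap A_k)\}.
$$
This is possible because the right-hand side does not increase when $a_{k+1}$ decreases. Define the comb
$$
F'':=\{0\}\cup\bigcup_{k\equiv0,1\ (\mathrm{mod}\ 4)}(F\cap A_k)\ \cup\bigcup_{k\equiv2,3\ (\mathrm{mod}\ 4)}(F'\cap A_k).
$$
Let $R_1:=\{|z|\geq a_8\}$ and $R_n:=A_{4n+1}\cup A_{4n+2}\cup A_{4n+3}$, $n\geq2$. By \eqref{gauge}, the sequences $E_n:=F\cap R_n$ and $E_n'':=F''\cap R_n$ are loose in $F$ and $F''$, and they leave the same comb $F_0$. For $n\geq2$ and $k=4n+1$, both blocks lie between $F\cap A_k$ and $(F\cap A_k)\cup\overline\DD(a_{k+1})$. Subadditivity of $1/t$ gives $t(E_n)/t(E_n'')\to1$.

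Put $\Delta_1:=\overline\DD(-\frac25,\frac1{100})$ and $\Delta_n:=\overline\DD(-2^{-n},e^{-t(E_n)})$, $n\geq2$. Since $t(E_n)\geq n^3$ for $n\geq2$, Wiener's criterion shows that $H:=G\cup\bigcup\Delta_n$ is a comb.

The sequence $(\Delta_n)$ is loose in $H$. Indeed, let $n$ be large and $|z+2^{-n}|=2^{-n-3}$. The function $\omega:=\omega_{H\cap\overline\DD(r)}$ is harmonic in $\DD(z,2^{-n-4})\subset\DD(2^{-n+1})$. Comparing its means over these two discs, we get $\omega(z)\leq2^{10}\omega(0)$. By \eqref{gauge}, $\omega(0)\to0$ as $r\to0$.

Two applications of Step 1 now give
$$
X(F)\oplus X(G)\simeq X(H)\oplus X(F_0)\simeq X(F'')\oplus X(G).
$$
The same argument, with the indices of the annuli $A_k$ shifted by $2$, compares $F'$ with $F''$.

\medskip
Step 3. Construction of a symmetric comb.

To cancel $X(G)$ in Step 2, we shall find a complemented square $X(G)^2$ in the space of any given comb $F$. This step prepares the sets.

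Let $v$ be as in Remark \ref{Rem}(e) for $F$, and put $\rho_1:=\delta_0^\ast:=1$. Given $\rho_j$ and $\delta_{j-1}^\ast$, we make three choices.

(i) Take a block $Q_j\subset\DD(\rho_j/4)$ of $F$. Put $\delta_j:=\delta(Q_j,\rho_j)$ and $\eta_j:=\delta_j/8$.

(ii) Take a closed annulus $R_j\subset\DD(\delta_j)$, bounded by good circles, with $E_j:=F\cap R_j\neq\varnothing$. Put $t_j:=t(E_j)$, $m_j:=\min_{E_j}v$, $c_j:=e^{-\eta_jt_j}$. Both $t_j$ and $m_j$ tend to $\infty$ as $R_j$ shrinks to $0$. So we may require that
\begin{equation}\label{choice}
\begin{gathered}
\eta_jt_j\geq8,\qquad100c_j<\min\{\delta_j,\delta_{j-1}^\ast\},\\
\frac{\eta_jm_j}2>\frac4{\delta_{j-1}^\ast},\qquad\frac{2+2\log(4/\delta_{j-1}^\ast)}{\eta_jt_j}<\frac{\delta_{j-1}^\ast}2.
\end{gathered}
\end{equation}
The lemniscate
$$
B_j:=\{|z^2-c_j^2|\leq e^{-2t_j}\}\subset\{c_j/2<|z|<2c_j\}
$$
is regular, $t(B_j)=t_j$, and $g_{B_j}=t_j+\frac12\log|z^2-c_j^2|$ off $B_j$. Put $\delta_j^\ast:=\delta(B_j,8c_j)<c_j$.

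(iii) Take a good radius $\rho_{j+1}<\delta_j^\ast$, smaller than the inner radius of $R_j$, such that $v>4/\delta_j^\ast$ on $F\cap\DD(\rho_{j+1})\setminus\{0\}$.

Note that $\delta_{j+1}<\delta_j/4$, $c_{j+1}<c_j/100$, and $\delta_j^\ast<\delta_{j-1}^\ast$. Define
\begin{gather*}
\gamma_j:=(1-\eta_j)t_j+3,\qquad E_j^+:=\{g_{E_j}\leq\gamma_j\},\qquad\phi_j:=\phi_{E_j,B_j},\\
Z_j^+:=(F\cap\DD(\rho_j))\cup\bigcup_{i\geq j}E_i^+,\qquad Z_j^\ast:=\{0\}\cup\bigcup_{i\geq j}B_i.
\end{gather*}
We have $\{g_{B_j}>\gamma_j\}\subset\{|z|>8c_j\}$. Therefore
\begin{equation}\label{store}
\phi_j^{-1}\text{ maps the Banach space }\{f:|f|_{8c_j}<\infty\}\text{ continuously into }X(E_j^+).
\end{equation}

Since $\gamma_j<t_j-1$, the set $E_j^+$ lies in $\DD$. On it, \eqref{gomega} gives $\omega_{E_j}\geq(\eta_jt_j-4)/(t_j-1)\geq\eta_j/2$. As $v\geq m_j\omega_{E_j}$, we get $v>4/\delta_{j-1}^\ast$ on $E_j^+$. So $E_j^+$ misses all good circles. Each of its components meets $E_j$, hence $E_j^+\subset\operatorname{int}R_j$. It follows that $Z_j^+$ is a full subset of $\DD(\rho_j)$, and that
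\begin{equation}\label{plus}
\omega_{E_j^+}\leq\frac2{\eta_j}\,\omega_{E_j}\ \text{ in }\DD,\qquad\omega_{Z_{j+1}^+}<\frac{\delta_j^\ast}4\ \text{ on all good circles}.
\end{equation}

If $z\in\DD$ and $|z^2-c_i^2|\geq c_i^2/2$, then \eqref{gomega} gives $\omega_{B_i}(z)\leq(\eta_it_i+2)/(t_i+1)\leq2\eta_i$. Summing over $i\geq j$, we obtain
\begin{equation}\label{star}
\omega_{Z_j^\ast}<\delta_j\quad\text{at $0$ and on }L_j^\ast:=\partial\DD(8c_j)\cup\partial\DD(c_j/2).
\end{equation}
In particular, $Z_1^\ast$ is thin at $0$, so it is a comb. The set $G:=\{z^2:z\in Z_1^\ast\}$ lies in $\{\operatorname{Re}z\geq0\}$, and it is a comb because $g_G(z^2)=2g_{Z_1^\ast}(z)$. Writing $f(z)=f_0(z^2)+zf_1(z^2)$, we get
\begin{equation}\label{square}
X(Z_1^\ast)\simeq X(G)^2.
\end{equation}

\medskip
Step 4. \textit{The space $X(Z_1^\ast)$ is isomorphic to a complemented subspace of $X(F)$.}

Write $P_j:=P_{Z_j^+}$ and $P_j^\ast:=P_{Z_j^\ast}$. We use Lemma \ref{LemChain} twice.

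Apply \eqref{transfer} to $E_{j+1},B_{j+1},\delta_j^\ast$. By \eqref{choice}, $\ell>\gamma_{j+1}$, so $M$ misses $E_{j+1}^+$. By \eqref{choice} and \eqref{plus}, $\omega_{E_{j+1}^+}<\delta_j^\ast/2$ on $M\cap\DD$. Let $L_j$ be the union of $M\cap R_{j+1}$, a small compact neighbourhood of $\partial R_{j+1}$, and $\partial\DD(\rho_{j+2})$. By \eqref{local} and \eqref{plus}, $\omega_{Z_{j+1}^+}<\delta_j^\ast$ on $L_j$. In view of \eqref{proj} and $8c_{j+1}<\delta_j^\ast$, Lemma \ref{LemChain} applies to the pairs $(B_j,8c_j)$, the sets $Z_{j+1}^+$, $L_j$, and the maps
$$
U\mapsto\phi_{j+1}P_{E_{j+1}^+}+UP_{j+2}.
$$
It yields linear maps $N_j$ on $X(Z_{j+1}^+)$ with $|N_jf|_{8c_j}\leq C_j|f|_1$, and operators $K_j^\ast:X(Z_{j+1}^+)\to X(B_j)$, such that
\begin{equation}\label{Pi}
N_j=\Pi_{j+1}-K_j^\ast,\quad\text{where }\ \Pi_j:=\phi_jP_{E_j^+}+N_jP_{j+1}\ \text{ on }X(Z_j^+).
\end{equation}
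Polynomials in $1/z$ without constant term belong to $X(Z_{j+1}^+)$. Hence $N_j$ extends by continuity to all $f$ with $|f|_{\rho_{j+1}}<\infty$.

By \eqref{store} and \eqref{star}, Lemma \ref{LemChain} also applies to the pairs $(Q_j,\rho_j)$, the sets $Z_j^\ast$, $L_j^\ast$, and the maps
$$
U\mapsto\phi_j^{-1}(\id-N_jUP_{j+1}^\ast)+UP_{j+1}^\ast.
$$
It yields linear maps $\Lambda_j$ on $X(Z_j^\ast)$ with $|\Lambda_jf|_{\rho_j}\leq C_j|f|_1$, and operators $K_j:X(Z_j^\ast)\to X(Q_j)$, such that
\begin{equation}\label{Lambda}
\Lambda_j=\phi_j^{-1}Y_j-K_j+\Lambda_{j+1}P_{j+1}^\ast,\quad\text{where }\ Y_j:=\id-N_j\Lambda_{j+1}P_{j+1}^\ast.
\end{equation}
By \eqref{store}, $\phi_j^{-1}Y_j$ is an operator into $X(E_j^+)$. Iterating \eqref{Lambda} as at the end of Step 1, we see that $\Lambda_j$ is an operator $X(Z_j^\ast)\to X(Z_j^+)$, with
$$
P_{E_j^+}\Lambda_j=\phi_j^{-1}Y_j,\qquad P_{j+1}\Lambda_j=\Lambda_{j+1}P_{j+1}^\ast.
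$$
Consequently, for every $j$,
$$
\Pi_j\Lambda_j=Y_j+N_j\Lambda_{j+1}P_{j+1}^\ast=\id.
$$
Insert \eqref{Pi} and $\Pi_{j+1}\Lambda_{j+1}=\id$ into the definition of $Y_j$. This gives
$$
Y_j=(\id-P_{j+1}^\ast)+K_j^\ast\Lambda_{j+1}P_{j+1}^\ast.
$$
Thus $Y_j$ is in fact an operator into $X(B_j)$, and $\phi_j^{-1}Y_j$ is an operator into $X(E_j)$. Iterating \eqref{Lambda} again, we conclude that $\Lambda_1$ is an operator $X(Z_1^\ast)\to X(F)$.

Finally, on $X(F)\subset X(Z_1^+)$ formula \eqref{Pi} gives, for every $k$,
$$
\Pi_1=\sum_{j\leq k}\phi_jP_{E_j}-\sum_{j<k}K_j^\ast P_{j+1}+N_kP_{k+1}.
$$
Since $c_k\to0$, $\Pi_1$ is an operator $X(F)\to X(Z_1^\ast)$. It is a left inverse of $\Lambda_1$.

\medskip
Step 5. All combs give the same space.

By Step 4 and \eqref{square}, $X(F)\simeq X(G)^2\oplus V$ for some Fr\'echet space $V$. Step 2, applied to the combs $G$, $Z_1^\ast$, and $F$, gives
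$$
X(G)^2\simeq X(G)^3\simeq X(F)\oplus X(G).
$$
Hence
$$
X(F)\simeq X(G)^3\oplus V\simeq X(F)\oplus X(G)\simeq X(G)^2.
$$
Let $F'$ be another comb, and let $G'$ be its comb from Step 3. By Step 2,
$$
X(F)\simeq X(G)^2\simeq X(G')\oplus X(G)\simeq X(G')^2\simeq X(F').
$$
Denote this space by $\CU$. Since $G$ is a comb, $\CU\simeq\CU^2$. Removing one block from a comb shows that $\CU\simeq\CU\oplus\CO(\DD)$.

\medskip
Step 6. The five types.

Let $F$ be as in the theorem. Surround each irregular point by a small circle that misses $F$. This splits $F$ into finitely many translates of combs (at least one), finitely many isolated points, and possibly a regular set. The first assertion follows from Remark \ref{Rem}(b), Step 5, and $\CO(\CC)^2\simeq\CO(\CC)$. All other full sets with finitely many irregular points are covered by Theorem \ref{ThmClassical}. That theorem also distinguishes each of the first three spaces from the other four.

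It remains to show that for a comb $F$ no operator $T:X(F)\to\CO(\CC)$ is surjective. There is a compact $L\subset\RS\setminus F$ with $\|Tf\|_{\DD}\leq C\|f\|_L$. So the $k$th Taylor coefficient of $Tf$ is given by a measure on $L$ of mass at most $C$. Equivalently, it equals $\frac1{2\pi i}\int_\Gamma fu_k\,dw$, where the Cauchy transforms $u_k$ of these measures are uniformly bounded in a fixed finite union $W\supset F$ of discs centred in $F$, and $\Gamma\subset W$ is a cycle surrounding $F$.

The functions $1/(\cdot-w)$, $w\in F$, form a bounded subset of $X(F)$, so $\|u_k\|_F^{1/k}\to0$. Each of the discs meets $F$ in a non-polar set. By the two-constants theorem, $\|u_k\|_\Gamma^{1/k}\to0$. Hence $T$ maps a neighbourhood of zero to a bounded set. Since $\CO(\CC)$ is not normable, the open mapping theorem shows that $T$ is not surjective.\qed

\section{Proof of Theorem \ref{ThmContinuum}}
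After a dilation we may assume that $F,F'\subset\DD(1/2)$. Both sets are full. Put $g:=g_{F_0}=g_F$ and $g':=g_{F_0'}=g_{F'}$.

\medskip
Step 1. Necessity.

Let $T:X(F)\to X(F')$ be an isomorphism, and let $c\in(0,1)$ serve in Lemma \ref{LemTame} for both $T$ and $T^{-1}$. We claim that if $b\in S$ and $\sigma:=g(b)$ is small enough, then $g'(S')$ meets $[c\sigma/2,\,3\sigma/c]$.

Suppose not. Then $K_0:=\{c\sigma/2\leq g'\leq3\sigma/c\}$ is a compact subset of $\RS\setminus F'$. So $\|Tf\|_{K_0}\leq C\|f\|_{L_0}$ for some compact $L_0\subset\RS\setminus F$. Let $d>0$ be the distance from $b$ to $L_0\cup\{g\geq2\sigma\}$. Take $z_0\notin F$ with $|z_0-b|<d$ and $g(z_0)>\sigma/2$.

Lemma \ref{LemTame} for $T^{-1}$ gives $|f(z_0)|\leq C\|Tf\|_K$ with a compact $K\subset\{g'>c\sigma/2\}\setminus F'$. The set $K$ is covered by $K_0$ and $K\cap\{g'\geq3\sigma/c\}$. Applying Lemma \ref{LemTame} for $T$ to the latter set, we get
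$$
|f(z_0)|\leq C\|f\|_{L_0\cup L},\quad f\in X(F),
$$
with $L\subset\{g>2\sigma\}$. This fails for $f=(z-b)^{-n}$ with large $n$, which proves the claim.

The remaining values of $\log g$ on $S$ form a bounded set, and $S'\neq\varnothing$. By symmetry, the Hausdorff distance is finite.

\medskip
Step 2. \textit{If the Hausdorff distance is finite, then} $X(F)\oplus\CO(\DD)\simeq X(F')\oplus\CO(\DD)$.

The sets $S$, $S'$ are locally compact and totally disconnected. Partition them into compact, relatively open pieces on which $\log g$, respectively $\log g'$, oscillates by at most $1$. Let $\ell$ be the Hausdorff distance plus $2$, and let $\{\log\sigma_n\}_{n=1,2,\dots}$ be a maximal $3\ell$-separated subset of $\log g(S)$. Either it is finite or $\sigma_n\to0$.

Pick a point in each piece. Assign the piece to an index $n$ for which $\log\sigma_n$ is nearest to the value of $\log g$, respectively $\log g'$, at that point. Every index receives finitely many pieces of each set, and at least one. So we obtain partitions $S=\bigcup S_n$, $S'=\bigcup S_n'$ into non-empty, compact, relatively open sets, and a constant $\kappa$, such that
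\begin{equation}\label{band}
\sigma_n/\kappa<g<\kappa\sigma_n\ \text{ on }S_n,\qquad\sigma_n/\kappa<g'<\kappa\sigma_n\ \text{ on }S_n'.
\end{equation}

By Theorem \ref{ThmClassical} there are isomorphisms $\phi_n:X(S_n)\to X(S_n')$. Put $U_n:=\phi_nP_{S_n}$, $\beta_n:=\sigma_n/(2\kappa)$, and $\beta_n':=\kappa\sigma_n$. The compact set $\{g'\geq\beta_n'\}$ misses $S_n'$. Hence
$$
\|U_nf\|_{F_0',\beta_n'}\leq C_n\|f\|_{L_n},\quad f\in X(F),
$$
where $L_n\subset\CC\setminus F$ is a cycle around $S_n$, so close to it that the first inequalities in \eqref{band} hold on $L_n$.

We now find one regular set $A\supset F$ with $g_A>\beta_n$ on $L_n$ for all $n$. The families $(S_n)$ and $(L_n)$ are locally finite in $\CC\setminus F_0$. Choose disjoint open sets $V_n\Subset\{0<g<\kappa\sigma_n\}$ that contain $S_n$ and miss $\bigcup_mL_m$. Let $A_n\subset V_n$ be a regular neighbourhood of $S_n$, and put $u_n:=g-g_{F_0\cup A_n}\geq0$. Since $S_n$ is polar, we can take $A_n$ so small that $u_n\leq2^{-n-1}g$ on $\partial V_n$. By the maximum principle, the same holds everywhere outside $V_n$.

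The set $A:=F_0\cup\bigcup A_n$ is regular, and each of its components meets $F$. The function $u_n$ is superharmonic off $F_0$ and equals $g$ on $A_n$, so $g-g_A\leq\sum u_n$. Thus $g_A\geq g/2>\beta_n$ on $L_n$.

Extend $U_n$ to $X(A)$ by density, and apply Lemma \ref{LemCut} with $A$, $F_0'$, $\beta_n$, $\beta_n'$. We get operators $K_n:X(A)\to X(F_0')$ such that
$$
\|(U_n-K_n)f\|_{F_0',\,1/k}\leq2^{-n}\|f\|_{A,\,1/(4\kappa^2k)}
$$
for the finitely many $k\in\NN$ with $1/k>\beta_n'$. For fixed $k$, this estimate holds for all but finitely many $n$, and the norm on the right is continuous on $X(F)$. Therefore $T:=\sum_n(U_n-K_n)$ is an operator $X(F)\to X(F')$, and $P_{S_n'}T=\phi_nP_{S_n}$. By symmetry and Remark \ref{Rem}(f),
$$
X(F)\oplus X(F_0')\simeq X(F')\oplus X(F_0).
$$
Finally, $X(F_0)\simeq X(F_0')\simeq\CO(\DD)$.

\medskip
Step 3. \textit{We have} $X(F)\simeq X(F)\oplus\CO(\DD)$.

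Since $\CO(\DD)^2\simeq\CO(\DD)$, it is enough to find a complemented copy of $\CO(\DD)$ in $X(F)$.

Let $S^1\subset S^2\subset\cdots$ be non-empty compact subsets of $S$ with $S^i\supset S\cap\{g\geq1/i\}$. They are polar. So there are monic polynomials $r_i$ of degree $d_i\geq1$, with zeros in $S$, such that $|r_i|<\exp(-4^id_i)$ in a neighbourhood $W_i\subset\DD(1/2)$ of $S^i$ (Fekete polynomials; see \cite{Ran1995}, \S\,5.5). Note that $|r_i|\leq1$ on $\DD(1/2)$ and $|r_i|\geq1$ on $\partial\DD(2)$. For $m\in\NN$ put
$$
q_m:=\prod_{i\geq1}r_i^{\lfloor2^{m-1-i}/d_i\rfloor}.
$$
Then $\deg q_m\leq2^{m-1}$. For fixed $i$ and large $m$ we have $|q_m|\leq\exp(-2^{m+i-2})$ on $W_i$.

Let $p_k$, $e_k$ be as in Remark \ref{Rem}(c) for $F_0$. In the span of $\{p_k:2^m\leq k<2^{m+1}\}$, the multiples of $q_m$ form a subspace of dimension at least $2^{m-1}$. Choose in it polynomials $\pi_n=\sum_ka_{nk}p_k$, $2^{m-1}\leq n<2^m$, with orthonormal coefficient vectors. Put
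$$
f_n:=\sum_k\overline{a_{nk}}\,e_k\in X(F_0),\qquad\nu_n(f):=\frac1{2\pi i}\oint f\pi_n\,dz,\qquad n\in\NN.
$$
Then $\nu_n(f_l)=\delta_{nl}$. Only indices $n<k\leq4n$ occur in these sums, so \eqref{newton} gives $\|f_n\|_{F_0,\alpha}\leq C_\alpha e^{-n\alpha/2}$ for every $\alpha>0$.

Let $\eps>0$. On $\{g<\eps/5\}$ we have $|\pi_n|\leq Ce^{n\eps}$. The rest of $F$ lies in $S^i$ for all large $i$. By the maximum principle, $|\pi_n/q_m|\leq\exp(C_02^m)$ on $\DD(2)$, with $C_0$ independent of $n$. Fix a large $i$ with $2^{i-2}>C_0$. Then $|\pi_n|\leq1$ on $W_i$ for large $n$. So $|\pi_n|\leq Ce^{n\eps}$ in a neighbourhood of $F$ that does not depend on $n$. Hence $|\nu_n(f)|\leq Ce^{n\eps}\|f\|_\Gamma$ for a cycle $\Gamma\subset\CC\setminus F$ depending only on $\eps$.

Identify $\CO(\DD)$ with the space of sequences $(\xi_n)$ such that $\sum|\xi_n|e^{-n\eps}<\infty$ for all $\eps>0$. By the above estimates, $(\xi_n)\mapsto\sum\xi_nf_n$ is an operator into $X(F)$, and $f\mapsto(\nu_n(f))$ is a continuous left inverse.

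\medskip
Step 3 applies equally to $F'$. Together with Step 2, it proves sufficiency.

For the domains $D_I$, the Green function of $\DD$ with pole at $0$ is $-\log|z|$. Its logarithm at $1-2^{-n^2}$ equals $-n^2\log2+O(1)$. The gaps between consecutive squares tend to infinity, so the Hausdorff distance is finite exactly when $I$ and $J$ differ by a finite set.\qed

\begin{thebibliography}{99}

\bibitem{ArmGar2001} D.~H.~Armitage, S.~J.~Gardiner, \textit{Classical Potential Theory}, Springer, 2001.

\bibitem{Ayt1988} A.~Aytuna, \textit{On Stein manifolds $M$ for which $\CO(M)$ is isomorphic to $\CO(\Delta^n)$ as Fr\'echet spaces}, Manuscripta Math. \textbf{62} (1988).

\bibitem{Ayt2013} A.~Aytuna, \textit{Stein manifolds $M$ for which $\CO(M)$ has the property $\widetilde\Omega$}, arXiv:1312.2760.

\bibitem{Ayt2016} A.~Aytuna, \textit{Tameness in Fr\'echet spaces of analytic functions}, Studia Math. \textbf{232} (2016).

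\bibitem{AKT1989} A.~Aytuna, J.~Krone, T.~Terzio\u glu, \textit{Complemented infinite type power series subspaces of nuclear Fr\'echet spaces}, Math. Ann. \textbf{283} (1989).

\bibitem{JarPfl2010} M.~Jarnicki, P.~Pflug, \textit{A new cross theorem for separately holomorphic functions}, Proc. Amer. Math. Soc. \textbf{138} (2010).

\bibitem{Lej1957} F.~Leja, \textit{Sur certaines suites li\'ees aux ensembles plans et leur application \`a la repr\'esentation conforme}, Ann. Polon. Math. \textbf{4} (1957), 8--13.

\bibitem{NTV1972} Nguyen Thanh Van, \textit{Bases de Schauder dans certains espaces de fonctions holomorphes}, Ann. Inst. Fourier \textbf{22} (1972), no.~2, 169--253.

\bibitem{Pel1960} A.~Pe\l czy\'nski, \textit{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem{Ran1995} T.~Ransford, \textit{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

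\bibitem{VogWag1980} D.~Vogt, M.~J.~Wagner, \textit{Charakterisierung der Quotientenr\"aume von $s$ und eine Vermutung von Martineau}, Studia Math. \textbf{67} (1980), 225--240.

\bibitem{Wal1960} J.~L.~Walsh, \textit{Interpolation and Approximation by Rational Functions in the Complex Domain}, 3rd ed., Amer. Math. Soc., 1960.

\bibitem{Zah1970} V.~P.~Zakharyuta, \textit{Spaces of functions of one variable, analytic in open sets and on compacta}, Mat. Sb. \textbf{82(124)} (1970), 84--98.

\bibitem{Zah1976} V.~P.~Zakharyuta, \textit{Separately analytic functions, generalizations of Hartogs' theorem, and envelopes of holomorphy}, Math. USSR-Sb. \textbf{30} (1976), 51--67.

\bibitem{Zah1977} V.~P.~Zakharyuta, \textit{Generalized Mityagin invariants and a continuum of pairwise nonisomorphic spaces of analytic functions}, Funct. Anal. Appl. \textbf{11} (1977).

\bibitem{Zah1980} V.~P.~Zakharyuta, \textit{Isomorphism of spaces of analytic functions}, Dokl. Akad. Nauk SSSR \textbf{255} (1980), 11--14.

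\bibitem{ZSS1978} V.~P.~Zakharyuta, O.~S.~Semiguk, N.~I.~Skiba, \textit{Spaces of analytic functions (isomorphisms, bases)}, in: 99 unsolved problems in linear and complex analysis, Zap. Nauchn. Sem. LOMI \textbf{81} (1978), 25--28; J. Soviet Math. \textbf{26} (1984), 2101--2103.

\end{thebibliography}

\end{document}
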